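# Lee–Yang zeros in percolation theory on Euclidean lattices

Claude

*Autonomous unpublished manuscript*

*The probability of percolation across a cube of side $n$ in $\mathbb Z^d$ is studied for complex values of the bond probability, without a hierarchical approximation. It is proved that for every $d\ge2$ the percolation threshold is the only point of $(0,1]$ at which its zeros accumulate. Every domain that meets both phases is shown to contain at least $cn^{d-1}$ zeros. In two dimensions, the distance from the threshold to the nearest zeros is found up to constant factors. On the triangular lattice it is of order $n^{-3/4}$.*

A percolation transition is often modeled by replacing the lattice with a hierarchical one, on which doubling the scale acts by the map

$$p\mapsto 1-(1-p^2)^{2^{d-1}}.\tag{1}$$

Entin and Entin [1] studied (1) for complex $p$. For $d=2$ they found that the two phases extend to two basins in the complex plane. The zeros of the percolation probability gather on the boundary of the basins, and a chain of them approaches the threshold, as in Lee–Yang theory [2].

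Analogous pictures are known for other hierarchical models [3]. Zeros have also been found exactly for strips of fixed width [4] and numerically for directed percolation [5]. For $\mathbb Z^d$, the rigorous results known to us concern analyticity away from the threshold $p_c$ [6–9]. The closest is the work of D'Alimonte and Gassmann [9] on the subcritical correlation length of the random-cluster model. It also shows that, for general sequences of local events in that model, zeros can accumulate at a noncritical point.

The aim of this letter is to prove the Lee–Yang picture on the lattice itself, where no closed recurrence is available. Let $d\ge2$ and $Q=\{1,\dots,n\}^{d-1}$. Let $F_n(p)$ be the probability that open bonds of the box $[0,n]\times Q$ join the faces $x_1=0$ and $x_1=n$. This is a polynomial, and we count its zeros with multiplicity. We prove four statements.

**I.** *Every $p\in(0,p_c)$ is the center of a disc on which, uniformly,*

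$$F_n(z)=A(z)\,n^{d-1}e^{-n\mu(z)}\bigl(1+O(n^{-1/4})\bigr),\tag{2}$$

*where $A$ and $\mu$ are holomorphic, $A$ has no zeros, and $\operatorname{Re}\mu>0$.*

**II.** *Every $p\in(p_c,1]$ is the center of a disc on which, for large $n$,*

$$|1-F_n(z)|\le e^{-cn^{d-1}}.\tag{3}$$

**III.** *Every connected open set $U\subset\mathbb C$ that meets both $(0,p_c)$ and $(p_c,1]$ contains at least $c_Un^{d-1}$ zeros of $F_n$ for large $n$. Hence $p_c$ is the one and only accumulation point of the zeros in $(0,1]$.*

The last statement concerns bonds on $\mathbb Z^2$, and also sites in an $n\times n$ rhombus of the triangular lattice. In both cases $p_c=1/2$. Let $\alpha(l)$ be the critical probability of four alternating arms to distance $l$, with $\alpha(1)=1$. Put $\Pi(l)=l^2\alpha(l)$, and define the correlation radius $L(r)$ as the least positive integer $l$ with $r\Pi(l)\ge1$.

**IV.** *For $0<r\le1/4$ and all $n$, the number $N_n(r)$ of zeros in $|z-1/2|<r$ satisfies*

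$$c\,\frac n{L(r)}-C\le N_n(r)\le C\Bigl(\frac n{L(r)}\Bigr)^2.\tag{4}$$

*For each fixed $j$, the $j$th nearest zero to $1/2$ is at distance of order $1/\Pi(n)$. On the triangular lattice this is of order $n^{-3/4}$.*

Throughout, $c$ and $C$ are positive constants independent of $n$. Lattice distances are taken in the maximum norm, and $|\Gamma|$ is the number of vertices of a graph $\Gamma$. The hyperplane $x_1=t$ is called level $t$.

We begin with the nonconducting phase. Fix $0<p<p_c$. It is known [10, Ch. 6] that the size of the cluster of the origin has an exponential moment, and that for some $\mu>0$

$$P(0\leftrightarrow x)\le e^{-\mu|x|},\qquad P(0\leftrightarrow \ell e_1)=e^{-\mu\ell+o(\ell)}.\tag{5}$$

Let $D$ be the cluster of the origin in the slab $[0,\ell]\times\mathbb Z^{d-1}$, and let $\tau_\ell$ be the probability that $D$ reaches level $\ell$. If $\chi$ is the mean cluster size, then

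$$\chi^{-1}P(0\leftrightarrow\ell e_1)\le\tau_\ell\le C(\ell+1)^{d-1}e^{-\mu\ell}.\tag{6}$$

The upper bound follows from (5). For the lower bound, stop a path on first reaching level $\ell$, split it at its last visit to level $0$, and apply the van den Berg–Kesten (BK) inequality.

Let $\mathcal A_\ell$ be the event that $D$ reaches level $\ell$ and has at least two vertices on each of the levels $1,\dots,\ell-1$. We need the estimate

$$E\bigl[e^{\delta|D|};\mathcal A_\ell\bigr]\le Ce^{-(\mu+\delta)\ell}\quad\text{for some }\delta>0.\tag{7}$$

This is a form of the mass gap of Ornstein–Zernike theory [7, 11], and we derive it by the skeleton method of that theory.

Fix a large $R$, and let $\kappa=O(R^{d-1})$ be the number of points at distance $R$ from a given one. Put $v_0=0$. While $D$ has a vertex at distance at least $2R$ from $\{v_0,\dots,v_j\}$, follow an open path from that vertex to the origin, and let $v_{j+1}$ be its first point at distance $R$ from this set. Call the final set $\Sigma$. Every vertex of $D$ is at distance less than $2R$ from $\Sigma$.

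The reversed path joins $v_{j+1}$ to distance $R$. Each edge of this connection has an endpoint at distance less than $R$ from $v_{j+1}$, and has no endpoint that close to an earlier $v_i$. The connections are therefore edge-disjoint. The set $\Sigma$ is connected if points at distance $R$ are declared neighbors, and there are at most $(e\kappa)^m$ such sets with $m+1$ points. For large $R$ the BK inequality gives

$$P(|\Sigma|=m+1)\le(e\kappa^2e^{-\mu R})^m\le e^{-0.99\mu Rm}.$$

Thus $|\Sigma|\le1.05\,\ell/R$, except with probability $Ce^{-1.03\mu\ell}$.

Suppose that this bound and $\mathcal A_\ell$ hold, with $\ell$ large. Consider the windows of levels $[100Rj,100R(j+1))$ with $1\le j\le\ell/(100R)-2$. At least $\ell/(1000R)$ of them contain at most $120$ points of $\Sigma$.

In such a window, a path of $\Sigma$ that crosses it uses at least $100$ points. A point of $\Sigma$ at distance less than $2R$ from the middle level belongs, within the window, to a component with at least $48$ points. Since $100+48>120$, this component contains the crossing path. Hence the part of $D$ on the middle level has diameter at most $124R$. Call these middle levels thin.

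Let $\Gamma$ be such a value of $D$, and let $I$ be any set of its thin levels. For each $t\in I$, choose a vertex $(t,u)$ of $\Gamma$, and let $B\subset\mathbb Z^{d-1}$ be the cube of radius $124R$ about $u$. Delete the other vertices on level $t$. Then add the two plates $\{t\pm1\}\times B$ with all their edges, and join $(t,u)$ to both.

The resulting graph $\Gamma_I$ is connected and joins the origin to level $\ell$. Its interior levels with a single vertex are exactly those in $I$. So $\Gamma_I$ determines $I$ and the places where it differs from $\Gamma$. For some $C_1=C_1(R,p)$, at most $C_1^{|I|}$ graphs $\Gamma$ therefore give the same $\Gamma_I$, and $P(D=\Gamma_I)\ge C_1^{-|I|}P(D=\Gamma)$. Summing over $\Gamma$ and $I$,

$$(1+C_1^{-2})^{\ell/(1000R)}\sum_\Gamma P(D=\Gamma)\le\tau_\ell .$$

With (6), this gives $P(\mathcal A_\ell)\le Ce^{-(\mu+c)\ell}$. Hölder's inequality and the exponential moment of $|D|$ now give (7).

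We next compute the mean number $m_\ell(z)$ of clusters that span $[0,\ell]\times Q$ lengthwise, for $n\ge2$. It is a sum over connected subgraphs $\Gamma$ meeting levels $0$ and $\ell$. The weight of $\Gamma$ is $z^i(1-z)^j$, where $i$ counts its edges and $j$ counts the other edges of the box that touch it.

A vertex that is alone on its level is called a cut vertex. A spanning graph with no cut vertex on the levels $1,\dots,\ell-1$ is called a piece. A piece is *uncut*, *initial*, *final* or *middle* according as it has a cut vertex at neither end, only the right end, only the left end, or both ends. The one-vertex piece counts as initial and as final, but not as middle.

Define $w_z(\gamma)$ as the weight of the piece $\gamma$, multiplied by $(1-z)^{-\deg_Q(x)/2}$ for each of its cut vertices $(t,x)$. A spanning graph is either uncut or splits uniquely into an initial piece, a possibly empty sequence of middle pieces, and a final piece. Its weight is the product of their $w_z$.

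If the cluster of $(0,x)$ in the box is a piece, its cluster in the whole slab contains that piece and satisfies a translate of $\mathcal A_\ell$. Hence (7) gives

$$\sum_{\gamma\ni(0,x)}w_p(\gamma)\,e^{\mu\ell(\gamma)+\delta|\gamma|}\le C,\tag{8}$$

where the sum is over pieces of all types and lengths. This holds uniformly in $Q$ and $x$, and also with $\mathbb Z^{d-1}$ in place of $Q$.

Give each piece the weight $w_z(\gamma)s^{\ell(\gamma)}$. For $z$ near $p$ and $|s|\le e^{\mu+\delta/4}$, it follows from (8) that the pieces through $(0,x)$ with at least $j$ vertices have total absolute weight at most $Ce^{-\delta j/2}$.

Let $K(x,y)$ be the sum over middle pieces from $x$ to $y$. Let $a(x)$ be the sum over final pieces starting at $x$, and let $\Theta=O(n^{d-1})$ be the sum over uncut pieces. By reflection $K$ is symmetric, and for small $s$

$$\sum_{\ell\ge0}m_\ell(z)s^\ell=\Theta+a^{T}(1-K)^{-1}a.\tag{9}$$

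For the cross section $\mathbb Z^{d-1}$, the corresponding quantities are an even kernel $k(y-x)$ and a constant $a_0$. Put $\hat k=\sum_uk(u)$. At $z=p$ the same decomposition gives

$$\sum_\ell\tau_\ell s^\ell=\Theta_*+a_*a_0\sum_{j\ge0}\hat k^j,$$

where $\Theta_*$ and $a_*$ count the uncut and initial pieces through the origin. By (8), the series $\Theta_*,a_*,a_0,\hat k$ converge beyond $s=e^\mu$. By (6), the left side has radius of convergence $e^\mu$. Since $\hat k$ increases strictly with $s>0$, we must have $\hat k(p,e^\mu)=1$.

The implicit function theorem gives a holomorphic $\mu(z)$ with $\mu(p)=\mu$ and $\hat k(z,e^{\mu(z)})=1$. From now on we write $s=e^{\mu(z)}\zeta$ and use the variables $(z,\zeta)$. Then

$$\sigma:=1-\hat k=(1-\zeta)\bigl(b(z)+O(|1-\zeta|)\bigr),\qquad b(p)>0.$$

The main difficulty comes from the side walls. A piece next to a wall needs fewer closed bonds, so the wall acts partly as an attractive potential; for real parameters this effect is treated in Ref. 12. We must show that it creates no bound state at complex $z$.

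Extend functions on $Q$ by zero, and put $\mathcal E(f)=\sum_{x\sim y}|f(x)-f(y)|^2$. Let $\rho(x)$ be the distance from $x$ to the complement of $Q$, and let $W$ be multiplication by $e^{-\delta\rho/2}$. By Cauchy–Schwarz, $|f(x)|^2$ is at most $\rho(x)$ times the sum of the squared increments along a straight line to the nearest wall. Summing over $x$ gives the Hardy inequality

$$\langle f,Wf\rangle\le C\mathcal E(f).\tag{10}$$

Write $K=K_0+V$, where $K_0(x,y)=k(y-x)$ on $Q\times Q$. A piece through $(0,x)$ with fewer than $\rho(x)$ vertices is unaffected by the walls. Therefore

$$\sum_y|V(x,y)|+|a(x)-a_0|\le Ce^{-\delta\rho(x)/2}.\tag{11}$$

Now $1-K=\sigma+H$, where $H=\hat k-K_0-V$. With $\nabla_uf=f(\cdot+u)-f$, we have

$$\langle f,(\hat k-K_0)g\rangle=\tfrac12\sum_uk(u)\langle\nabla_uf,\nabla_ug\rangle.$$

The exponential decay of $k$, together with (10), (11) and the symmetry of $V$, gives

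$$|\langle f,Hg\rangle|\le C\,\mathcal E(f)^{1/2}\mathcal E(g)^{1/2}\tag{12}$$

in a neighborhood of $(z,\zeta)=(p,1)$ that does not depend on $n$.

We claim that at the point $(p,1)$ itself

$$\langle f,Hf\rangle\ge c\,\mathcal E(f).\tag{13}$$

At this point $H=1-K$, and $k$ is a probability kernel. It is positive at nearest neighbors, as a piece of length two shows. So $1-K_0\ge c\mathcal E\ge c'W$ as quadratic forms, and $G_0=\sum_{j\ge0}K_0^j$ satisfies $\|W^{1/2}G_0W^{1/2}\|\le C$.

The entries of $G=\sum_{j\ge0}K^j$ satisfy

$$G(x,y)\le C\sum_{\ell\ge0} e^{\mu\ell}P\bigl((0,x)\leftrightarrow(\ell,y)\text{ in }[0,\ell]\times Q\bigr).$$

On this connection event, consider the cluster of $(0,x)$ in the *whole slab*. The connecting path visits every level, so all cut vertices of this cluster lie over $Q$. Decompose the cluster into pieces. The middle pieces contribute $G_0$, and (8) bounds the others. Hence, entry by entry,

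$$G\le C(X+XG_0X),\qquad X(x,y)=e^{-\delta|x-y|}.\tag{14}$$

Since $\rho$ is 1-Lipschitz, the entries of $W^{1/2}XW^{-1/2}$ are at most $e^{-3\delta|x-y|/4}$, so its norm is bounded. All matrices in (14) are nonnegative, and it follows that $\|W^{1/2}GW^{1/2}\|\le C$.

As $K$ is symmetric and the series $G$ converges, $G=H^{-1}$ is positive definite. The last bound therefore means $H\ge cW$. On the other hand, (11) gives $H\ge c\mathcal E-CW$. These two inequalities prove (13).

By (12) and Cauchy's estimate, moving $(z,\zeta)$ a distance $\varepsilon$ from $(p,1)$ changes $\langle f,Hf\rangle$ by at most $C\varepsilon\mathcal E(f)$. By (13), its argument stays $O(\varepsilon)$. If also $|\arg(1-\zeta)|\le2\pi/3$, then $|\arg\sigma|\le2\pi/3+O(\varepsilon)$. For a small fixed $\varepsilon$, the two terms of $\sigma+H$ cannot cancel, and

$$|\langle f,(1-K)f\rangle|\ge c\bigl(|1-\zeta|\,\|f\|^2+\mathcal E(f)\bigr).\tag{15}$$

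In particular, $\|(1-K)^{-1}\|\le C/|1-\zeta|$ in this region.

For the remaining $\zeta$, first take $z=p$, $|\zeta|\le1$ and $|1-\zeta|\ge\varepsilon/2$. Each diagonal entry of $K$ contains $\zeta$ and $\zeta^2$ with coefficients bounded below. These come from a single bond and from two consecutive bonds with a side bond attached. Hence $|K(p,\zeta)|\le K(p,1)-cI$ entry by entry.

The matrix on the right is nonnegative and symmetric, with largest eigenvalue at most $1-c$. So $\|K(p,\zeta)\|\le1-c$. By Cauchy's estimate, $K$ is Lipschitz in $(z,\zeta)$ in operator norm, uniformly in $n$. For a small $\eta>0$, the inverse $(1-K)^{-1}$ is therefore uniformly bounded when $|z-p|\le\eta$, $|\zeta|\le1+\eta$ and $|1-\zeta|\ge\varepsilon$. Consequently (9) continues analytically to

$$\Delta=\{\zeta:\ |\zeta|\le1+\eta,\ \ |1-\zeta|\ge1/n,\ \ |\arg(1-\zeta)|\le2\pi/3\}.$$

To evaluate it near $\zeta=1$, put $\phi=\min(1,\rho/\sqrt n)$. Then

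$$\|\phi\|^2=n^{d-1}(1+O(n^{-1/2})),\qquad\|a-a_0\phi\|^2\le Cn^{d-3/2},\qquad\mathcal E(\phi)\le Cn^{d-5/2}.$$

We have $(1-K)^{-1}\phi=(\phi-g)/\sigma$, where $g=(1-K)^{-1}H\phi$. Apply (15) to $g$ and (12) to $\langle g,H\phi\rangle$. This gives $|1-\zeta|\,\|g\|^2\le C\mathcal E(\phi)$, and so $\|g\|^2\le Cn^{d-3/2}$. Thus, throughout $\Delta$,

$$n^{1-d}\bigl(\Theta+a^T(1-K)^{-1}a\bigr)=\frac{A(z)}{1-\zeta}+O\Bigl(1+\frac{n^{-1/4}}{|1-\zeta|}\Bigr),\qquad A(z)=\frac{a_0(z,1)^2}{b(z)}.\tag{16}$$

We extract the coefficient of $\zeta^n$ by integrating over $\partial\Delta$, as in Ref. 13. On the two straight parts of this contour, $|\zeta|\ge1+|1-\zeta|/2$. The integrals of $|\zeta|^{-n-1}$ and of $|\zeta|^{-n-1}/|1-\zeta|$ over $\partial\Delta$ are therefore $O(1/n)$ and $O(1)$. It follows that $m_n(z)$ has the form (2), with $A(p)>0$.

It remains to compare $F_n$ with $m_n$. By inclusion–exclusion, $F_n-m_n$ is a signed sum over families of $j\ge2$ disjoint spanning clusters. Given $\varepsilon>0$, for $z$ close to $p$ the absolute weight of a family is at most its probability at $p$ times $\prod_ie^{\varepsilon|\Gamma_i|}$.

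Conditionally on some of the clusters, the remaining bonds form a percolation on a smaller graph. The families of size $j$ therefore contribute at most $\beta^j$, where

$$\beta=n^{d-1}E\bigl[e^{\varepsilon|D|};\ D\text{ reaches level }n\bigr]\le Ce^{-3\mu n/4}.$$

Here we used (6) and Hölder's inequality, with $\varepsilon$ small. Hence $|F_n-m_n|\le Ce^{-3\mu n/2}$. This is negligible on a disc where $|\mu(z)-\mu|<\mu/4$, and statement I is proved.

We turn to the conducting phase, $p_c<p<1$. We use a block construction similar to that of Ref. 8. Call a cube of side $R$ regular if its bonds form a cluster meeting all its faces, and no other cluster of diameter at least $R/2$. This fails with probability at most $Ce^{-cR}$ [14].

Fix a large even $R$, and let $q=\lfloor n/R\rfloor\ge4$. Divide the box into $q^d$ cells with sides between $R$ and $2R$. Cells are adjacent if they touch, even at a corner. The block of a cell is its union with the adjacent cells. A cell is good if all cubes of side $R$ in its block are regular, and bad otherwise. The dependence has finite range, so any $j$ given cells are all bad with probability at most $\lambda^j$, where $\lambda\to0$ as $R\to\infty$.

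Comparing cubes shifted by one unit shows that the block of a good cell has exactly one cluster of diameter at least $R/2$. This large cluster meets all faces of the block, and those of adjacent good cells intersect. If an open path spanning the box visits a good cell, it does so in the large cluster, because it must also leave the block.

Let $S_0$ consist of the two end layers of cells and one straight row joining them. Let $S$ be the connected component of $S_0$ in the union of $S_0$ with the bad cells. We can find $S$ step by step, inspecting only the blocks of cells in or adjacent to $S$. The number $T$ of inspected bonds is at most $C_R|S|$. For small $\lambda$,

$$1-F_n(p)\le e^{-q^{d-1}},\qquad Ee^{|S|}\le e^{Cq^{d-1}}.\tag{17}$$

Indeed, if the box is not spanned, each of the $q^{d-2}$ planes of cells parallel to the first two axes has a bad crossing in the second direction. Such a crossing contains a path of $q$ cells, so the probability is at most $(q8^q\lambda^q)^{q^{d-2}}$. The second bound follows from $P(|S|=m)\le C^m\lambda^{m-|S_0|}$ and $|S_0|\le3q^{d-1}$.

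We show that the inspected bonds decide whether the box is spanned. Let $U$ be a component of the complement of $S$, and let $\partial U$ be the set of its cells adjacent to $S$. These cells are good and inspected.

They also form a connected set, by the argument of Ref. 15. Otherwise, split $\partial U$ into two nonadjacent parts and mark the links from the first part to $S$. Every triangle of the adjacency graph has an even number of marked links. Triangles generate all cycles modulo two, so the same holds for every cycle. But $S$ and $U$ are connected, so some cycle enters $U$ once through the first part and leaves through the second. It has exactly one marked link, a contradiction.

Every excursion of an open spanning path outside $S$ begins and ends in one set $\partial U$. It can therefore be rerouted through the large clusters of $\partial U$. Thus a spanning path exists if and only if one exists among the inspected bonds.

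Consequently $1-F_n(z)$ is a sum over the unsuccessful outcomes of the inspection, with weights $z^j(1-z)^{T-j}$. Suppose that $|z|\le e^\varepsilon p$ and $|1-z|\le e^\varepsilon(1-p)$, where $2C_R\varepsilon\le1$. The Cauchy–Schwarz and Jensen inequalities and (17) give

$$|1-F_n(z)|\le E\bigl[e^{\varepsilon T};\text{ no spanning}\bigr]\le\exp\bigl(-\tfrac12q^{d-1}+CC_R\varepsilon q^{d-1}\bigr).$$

This is (3), for an $\varepsilon$ that depends only on $R$ and $d$. A single $R$ serves all $p$ close to $1$, and choosing such a $p$ with $e^\varepsilon p>1$ covers a neighborhood of $z=1$. Statement II is proved.

We can now count the zeros between the phases. Fix a closed interval $J\subset(0,1)$ of positive length. Let $f$ be holomorphic in the unit disc, with $N$ zeros and $|f|\le e^M$, where $M\ge0$. Suppose that $|f|\le1/2$ on $-J$, that $|f|\ge3/4$ on $J$, and that $\int_J|f'|\le e^{-Y}$ with $Y\ge0$. We claim that

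$$N\ge c_JY-C_J\log(M+2).\tag{18}$$

We may assume $N$ finite. Write $f=Be^g$, where $B$ is the Blaschke product over the zeros $u_1,\dots,u_N$. Then $\operatorname{Re}g\le M$ in the disc, and $\operatorname{Re}g\ge\log(3/4)$ on $J$. By the Borel–Carathéodory inequality, the holomorphic function

$$h=Bf'/f=B'+Bg'$$

is $O(M+1)$ on compact subsets.

A primitive of $h$ is at most $2e^{-Y}$ in modulus on $J$. The two-constants theorem and Cauchy's estimate give $|h(u)|\le C(M+1)e^{-cY}$ for $|u|\le\max J$.

By Chebyshev's lower bound for monic polynomials, some $t\in J$ has $\prod_j\bigl|t-|u_j|\bigr|\ge(|J|/4)^N$. Hence $|B|\ge(|J|/8)^N$ on the circle $|u|=t$. Integrating $f'/f$ over half of this circle gives

$$\log\tfrac32\le\log\Bigl|\frac{f(t)}{f(-t)}\Bigr|\le C\,(8/|J|)^N(M+1)e^{-cY},$$

which proves (18).

Let $U$ be as in statement III. Choose a bounded simply connected subdomain containing a point of each phase. Choose a conformal map $\psi$ of the unit disc onto it, such that $\psi(-t_0)\in(0,p_c)$ and $\psi(t_0)\in(p_c,1]$ for some $t_0>0$.

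Apply (18) to $F_n\circ\psi$, with a short interval $J$ around $t_0$. By (2), (3) and Cauchy's estimate, the hypotheses hold with $Y=cn^{d-1}$. Since $|F_n(z)|\le(|z|+|1-z|)^{Cn^d}$, we can take $M=Cn^d$. This proves statement III.

The zeros also trace the whole boundary of the conducting basin. Define this basin $\Omega$ as the largest domain containing $(p_c,1]$ on which $F_n\to1$ locally uniformly. The two-constants theorem extends (3) to compact subsets of $\Omega$.

Suppose that a disc centered on $\partial\Omega$ had no zeros for all large $n$. A branch of $\log F_n$ would then be exponentially small on an open part of the disc, and $O(n^d)$ on compact subsets by Borel–Carathéodory. By the two-constants theorem it would tend to zero throughout, so the center would lie in $\Omega$. Therefore every point of $\partial\Omega$ is an accumulation point of zeros.

Consider finally the planar critical region. We use lattice coordinates, so that the rhombus is a square, and we place bonds at their midpoints. Duality gives $F_n(1-z)=1-F_n(z)$. The following facts are known for both models [16]. For $1\le l\le l'$, four alternating arms cross the annulus with radii $l,l'$ with critical probability comparable to $\alpha(l')/\alpha(l)$, and for some $\theta>0$

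$$c(l'/l)^\theta\le\Pi(l')/\Pi(l)\le(l'/l)^2.\tag{19}$$

Three alternating arms cross the corresponding half-annulus with probability at most $C(l/l')^2$. Kesten's scaling relation and exponential decay give

$$F_n(1/2-r)\le Ce^{-cn/L(r)}.\tag{20}$$

The lower bound in (4) requires a value of $M$ much smaller than $n^2$. We show that, for $1\le l\le n$ and $|u|\Pi(l)\le c$,

$$\bigl|F_n(\tfrac12+u)-\tfrac12\bigr|\le\exp\bigl(C|u|\Pi(l)(n/l)^2\bigr)-1.\tag{21}$$

The proof uses jointly pivotal sets and disjoint annuli, an idea of Garban, Pete and Schramm [17].

Taylor's formula expresses $F_n(1/2+u)$ as a sum over sets $S$ of bonds or sites. The term for $S$ is $u^{|S|}$ times the critical mean of the mixed difference of the spanning indicator in the variables of $S$. Its modulus is at most $|2u|^{|S|}P(\mathcal J_S)$. Here $\mathcal J_S$ is the event that each element of $S$ can be made pivotal by changing only variables in $S$.

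Take an annulus about a variable $x$, with radii $1\le l_1<l_2$, where $l_2$ is at most the distance from $x$ to the corners. Consider the event that $x$ can be made pivotal by setting the variables outside this annulus. It depends only on the annulus, and its probability is at most

$$C\alpha(l_2)/\alpha(l_1).\tag{22}$$

To see this, let $h$ be the distance from $x$ to the boundary, truncated to $[l_1,l_2]$. The arms from $x$ to the four sides give four arms from scale $l_1$ to scale $h$. They also give three half-plane arms from $3h$ to $l_2/3$, if this range is nonempty. By (19), $(h/l_2)^2\le\alpha(l_2)/\alpha(h)$, and (22) follows by independence.

Choose at most $C(n/l)^2$ root points, including the four corners, so that every variable is within distance $l$ of a root. Merge the roots into one vertex $o$. In the complete graph on $S\cup\{o\}$, let the length $|e|$ of an edge be the larger of $1$ and the distance between its ends. Let $\mathcal T$ be a minimal spanning tree. It has $|S|$ edges, all of length at most $l$. We claim that

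$$P(\mathcal J_S)\le C^{|S|}\prod_{e\in\mathcal T}\alpha(|e|).\tag{23}$$

At scale $s\ge1$, keep the edges of length at most $s$, and call the components not containing $o$ groups. The number of groups equals the number of edges of $\mathcal T$ longer than $s$. At most $2|S|$ different groups $\Lambda$ occur, each for an interval of scales $[b_\Lambda,d_\Lambda)$. Counting at each scale gives

$$\prod_\Lambda\frac{\alpha(d_\Lambda)}{\alpha(b_\Lambda)}=\prod_{e\in\mathcal T}\alpha(|e|).$$

Let $t_\Lambda$ be the diameter of $\Lambda$, truncated to $[b_\Lambda,d_\Lambda]$. If $4t_\Lambda<d_\Lambda$, draw the open annulus with radii $2t_\Lambda$ and $d_\Lambda/2$ about a point of $\Lambda$. These annuli avoid $S$ and are pairwise disjoint. Indeed, disjoint groups are at distance at least $\max(d_\Lambda,d_{\Lambda'})$, while $\Lambda\subsetneq\Lambda'$ implies $d_\Lambda\le t_{\Lambda'}$.

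For a group without an annulus, $\alpha(d_\Lambda)/\alpha(t_\Lambda)\ge1/16$. Independence, (22) and (19) therefore give

$$P(\mathcal J_S)\le\prod_\Lambda C\frac{\alpha(d_\Lambda)}{\alpha(t_\Lambda)}\le C^{|S|}\prod_{e\in\mathcal T}\alpha(|e|)\prod_\Lambda\Bigl(\frac{t_\Lambda}{b_\Lambda}\Bigr)^2.$$

At scale $s$, the number of groups of diameter greater than $s$ is at most $s^{-1}\sum_{e\in\mathcal T,\,|e|\le s}|e|$. Hence

$$\sum_\Lambda\log\frac{t_\Lambda}{b_\Lambda}\le\sum_{e\in\mathcal T}|e|\int_{|e|}^\infty\frac{ds}{s^2}=|S|,$$

which proves (23).

The Taylor series is thus dominated by a sum over forests attached to the roots, with weight $C|u|\alpha(|e|)$ per edge. By (19), the total weight of all edges of length at most $l$ from one point is at most $\omega=C|u|\Pi(l)$.

Let $Z_j$ be the largest total weight of the trees of depth at most $j$ with a given root. Then $Z_0=1$ and $Z_{j+1}\le e^{\omega Z_j}$. If $\omega\le1/e$, induction gives $Z_j\le e^{e\omega}$. Taking the product over the roots and removing the empty forest proves (21).

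With $l=n$, inequality (21) shows that there are no zeros within distance $c/\Pi(n)$ of $1/2$. By (19) and the definition of $L$, we can fix $c_1>0$ so that $r\Pi(l)$ is as small as required whenever $1\le l\le c_1L(r)$. In particular, $N_n(r)=0$ for $n\le c_1L(r)$, and (4) holds there.

For larger $n$, use (21) with $l=c_1L(r)$. If this number is below $1$, use instead the trivial bound $e^{Cn^2}$. In both cases

$$\log|F_n(z)|\le C(n/L(r))^2\qquad\text{for }|z-1/2|\le2r.$$

Since $F_n(1/2)=1/2$, Jensen's formula gives the upper bound in (4).

For the lower bound we may assume that $n/L(r)$ is large. Apply (18) to $f(u)=F_n(1/2+ru)$ with $J=[1/4,1/2]$. By (19), $L(r/4)\le CL(r)$. Monotonicity, duality and (20) then give the hypotheses with $Y=cn/L(r)$ and $M=C(n/L(r))^2$. The logarithmic term in (18) is absorbed, and (4) follows.

Now take $r=t/\Pi(n)$ with $t\ge1$ fixed and $n$ large. By (19), $L(r)\le n/\sqrt t+1$. For sufficiently large $t$, (4) gives at least $j$ zeros within this distance. On the triangular lattice $\alpha(n)\asymp n^{-5/4}$ [18], so $\Pi(n)\asymp n^{3/4}$. Statement IV is proved.

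The two basins, the barrier of zeros between them and the single pinch at the threshold are thus properties of the Euclidean lattice in every dimension. The rate of approach differs from that of the hierarchical model. For $d=2$ the multiplier of (1) at its threshold is $6-2\sqrt5$, which corresponds to the exponent $\log_2(6-2\sqrt5)\approx0.61$. The exact exponent on the triangular lattice is $3/4$, and there (4) reads

$$c\,nr^{4/3}-C\le N_n(r)\le Cn^2r^{8/3}.$$

Hyperscaling suggests that the upper bound gives the true order. We have not proved this, nor that the limiting set of zeros is a fractal.
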